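\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}

\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Obs}[1]{\medskip\noindent{\it Observation #1:}}
\newcommand{\Pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Closed-form eigenfunctions of the $A_{N-1}/G_2$ Elliptic models: list of coupling constants, icosahedral solutions, matrix gauge factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokolov and Turbiner found polynomial eigenfunctions of the $A_2$ elliptic Calogero-Moser model at the couplings $\ka=n(n+3)/9$. We study the converse problem for $N\geq 3$ bodies, allowing any common eigenfunction of the integrals which is built from algebraic functions, quadratures and exponentials. It is shown that such an eigenfunction exists on infinitely many elliptic curves if and only if $\ka=n(n+N)/N^2$, $n=0,1,2,\ldots$ For $N\geq5$ no other coupling occurs on any curve. For $N=3$ exactly one more sequence occurs, $\ka=b^2/9-1/4$ with $b\geq2$ prime to $3$: on special curves all six solutions are then algebraic. For $N=4$ this sequence is the only possible addition, and we do not decide whether it occurs.

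For the $G_2$ elliptic model it is shown that the known family of quasi-exactly-solvable couplings is one of three families attached to representations of the reflection group $G(3,3,3)$. The two new families have matrix gauge factors and exist on every curve. In one of them the two-body coupling is arbitrary and the eigenfunctions are hypergeometric.
\end{abstract}


\maketitle

Let $\wp$ be the Weierstrass function of an elliptic curve $\cE=\CC/\Lambda$ with invariants $g_2,g_3$. The $A_{N-1}$ elliptic model \cite{OP} has the Hamiltonian
\begin{equation}
\label{H}
 \cH\ =\ -\frac12\sum_{i=1}^N\pa_i^2\ +\ \ka\sum_{i<j}\wp(x_i-x_j)\ ,\qquad \ka=\nu(\nu-1)\ ,\quad \nu\in\CC\ .
\end{equation}
Its commuting integrals \cite{OP,OS} are
\begin{equation}
\label{L}
 L_r\ =\ \sum\ \prod_{\{i,j\}}\ka\,\wp(x_i-x_j)\ \prod_{\{l\}}\pa_l\ ,\qquad r=1,\ldots,N\ ,
\end{equation}
where the sum runs over all ways to choose $r$ indices and split them into pairs $\{i,j\}$ and singletons $\{l\}$. One has $\cH=L_2-L_1^2/2$. By an {\it eigenfunction} of the model we mean a non-zero local holomorphic solution of
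\begin{equation}
\label{sp}
 L_r\Psi\ =\ \la_r\Psi\ ,\qquad r=1,\ldots,N\ ,\qquad \la_1=0\ ,
\end{equation}
with no boundary conditions imposed. It has {\it closed form} if it is Liouvillian over the field of rational functions on $\cE^N$, that is, if it is reached from this field by finitely many algebraic extensions, integrals and exponentials of integrals.

For $N=3$ Sokolov and Turbiner \cite{ST} found the hidden algebra $sl(3)$ and deduced that at $\ka=n(n+3)/9$ there are eigenfunctions which are polynomials times an algebraic gauge factor; see also \cite{MS,TLG}. For every $N$, invariant spaces of theta functions are known from \cite{EK,Has,Kom}. For integer $\nu$ the Bethe ansatz gives closed forms at generic $\la$ \cite{FV}, and solvability at generic $\la$ is equivalent to algebraic integrability \cite{BEG}. These works do not determine which couplings admit a closed form at a {\it special} $\la$ or on a special curve. For the Lam\'e equation, $N=2$, the couplings with finite monodromy are known \cite{Bal,Mai,BW,CWW}. We are not aware of a corresponding list for any $N\geq3$.

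Consider the two sequences
\begin{align}
\label{k1}
 \ka\ &=\ \frac{n(n+N)}{N^2}\ , && n=0,1,2,\ldots\ ,\\
\label{k2}
 \ka\ &=\ \frac{b^2}{9}-\frac14\ , && b=2,4,5,7,8,\ldots\quad (3\nmid b)\ .
\end{align}

\medskip\noindent
{\bf Theorem 1.} {\it Let $N\geq3$.

(a) If $\ka$ belongs to (\ref{k1}), there is an algebraic eigenfunction on every curve.

(b) Suppose that $\ka$ does not belong to (\ref{k1}) and that (\ref{sp}) has a non-zero closed-form solution for some $(\Lambda,\la)$. Then $N=3$ or $4$, the coupling belongs to (\ref{k2}), and all solutions of (\ref{sp}) are algebraic. For given $N$ and $\ka$ there are at most finitely many such $(\Lambda,\la)$, up to a rescaling of $x$.

(c) For $N=3$ every coupling (\ref{k2}) occurs in (b). For instance, all solutions are algebraic at}
\begin{equation}
\label{ex}
 \ka=\frac7{36}\ ,\quad g_2=60\ ,\quad g_3=-120\ ,\quad \la_2=\frac14\ ,\quad \la_3=0\ .
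\end{equation}

Part (a) is essentially known, and we include a short proof. The new statements are (b), (c) and Theorem 2, which concerns the $G_2$ model and comes last.

We begin with the behaviour of solutions at a collision. Put
\[
 s=e^{\pi i\nu}\ ,\qquad t=s^2\ ,\qquad c=s-s^{-1}\ .
\]
The symbols of the $L_r$ are the elementary symmetric polynomials $e_r(p)$. The graded algebra ${\cal C}=\CC[p]/(e_1,\ldots,e_N)$ carries the regular representation of $S_N$, so its only invariants are the constants. Let $h_a$ be homogeneous polynomials giving a basis of ${\cal C}$. The $L_r$ commute and their symbols form a regular sequence. Hence, away from the diagonals $x_i-x_j\in\Lambda$, the solutions of (\ref{sp}) form a space $V(\la)$ of dimension $N!$ with non-zero Wronskian $W=\det(h_a(\pa)\Psi_b)$. The braid group $\cB$ of $N$ points on $\cE$ acts on $V(\la)$ by monodromy, holomorphically in $(\nu,\la)$.

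Near a generic point of the diagonal $\xi\equiv x_1-x_2=0$ we use the coordinates $\xi$ and $x'=(x_1+x_2,x_3,\ldots,x_N)$. A function has {\it type $\gamma$} if it equals $\xi^\gamma f$ with $f$ holomorphic and even in $\xi$. The Hamiltonian is $-\pa_\xi^2+\ka\xi^{-2}$ plus an operator in $\pa_{x'}$ with even holomorphic coefficients. So it preserves the types $\nu$ and $1-\nu$, and the leading exponent of a solution of $\cH\Psi=E\Psi$ is one of these two numbers. Let $T\in\cB$ be the half twist $\xi\to e^{\pi i}\xi$. The next statement is the familiar Hecke relation, cf.\ \cite{Ch,EM}.

\Obs{I} Solutions of (\ref{sp}) grow at most like a power of $\xi$. Every eigenvector of $T$ has type $\nu$ or $1-\nu$, and
\begin{equation}
\label{hecke}
 (T-s)(T+s^{-1})\ =\ 0\ .
\end{equation}
If $t\neq-1$, both eigenvalues have multiplicity $N!/2$.

\Pf{Proof} The operator $\xi^r(L_r-\la_r)$ equals $e_r(\xi\pa)$ plus lower terms in the $\xi\pa_i$ with holomorphic coefficients. Therefore $\xi\pa_\xi$ acts on the vector $(h_a(\xi\pa)\Psi)$ by a holomorphic matrix, and the singularity is regular. An eigenvector of $T$ is then a power of $\xi$ times an even meromorphic function, and its leading exponent is $\gamma=\nu$ or $1-\nu$.

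Let $t\neq-1$, i.e.\ $\nu\notin\frac12+\ZZ$. A Jordan block would give a solution $\xi^\gamma(f\log\xi+g)$, with $\xi^\gamma f$ an eigenvector of leading exponent $\gamma$ and $g$ even meromorphic. The function $g$ has no pole, since $1-\gamma\notin\gamma+2\ZZ$. But then nothing cancels the term $(1-2\gamma)\xi^{\gamma-2}f$ in the Schr\"odinger equation. This proves (\ref{hecke}) for $t\neq-1$, and by continuity for all $\nu$. The multiplicities are constant on the connected set $\nu\notin\frac12+\ZZ$. They are equal at $\nu=0$, where $V(\la)$ is the regular representation of $S_N$. \eop

In particular, a solution with finitely many branches is algebraic, because symmetric functions of its branches are meromorphic on $\cE^N$.

\Pf{Proof of Theorem 1(a)} Take $\nu=-n/N$ and $y_i=x_i-\frac1N\sum x_j$, and let
\[
 \Psi_0\ =\ \prod_{i<j}\sigma(y_i-y_j)^{\nu}\ \prod_i\sigma(y_i)^n\ .
\]
The reflections in the hyperplanes $y_i-y_j\in\Lambda$ generate a group ${\cal W}$ which preserves $\prod\sigma(y_i-y_j)/\prod\sigma(y_i)^N$ up to sign. So $\Psi_0$ is algebraic, and ${\cal W}$ multiplies it by constants. Let $U_n$ consist of the functions $\Psi_0f$ with $f$ invariant under ${\cal W}$ and $f\prod\sigma(y_i)^n$ entire. The latter products are theta functions with fixed multipliers, so $0<\dim U_n<\infty$.

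For $\Psi\in U_n$ the function $L_r\Psi$ has the same form, except that $f$ might acquire poles on the diagonals. The elements of $U_n$ have type $\nu$, so $\cH$ preserves $U_n$. If $\Psi\in U_n$ is an eigenvector of $\cH$, the leading exponent of $L_r\Psi$ is $\nu$ or $1-\nu>\nu$, and again there is no pole. Thus the $L_r$ preserve an eigenspace of $\cH$ in $U_n$ and have a common eigenvector there. \eop

For the converse we first show that the monodromy determines the equation.

\Obs{II} Let $t\neq-1$.

(i) If $V(\la')\cong V(\la)\otimes\chi$, where $\chi$ is a character of $\cB$ of finite order which is trivial on half twists, then $\chi=1$ and $\la'=\la$.

(ii) For $\Lambda=\ZZ+\tau\ZZ$ there is no local holomorphic family $\la(\tau)$ along which the monodromy is irreducible and independent of $\tau$.

\Pf{Proof} Call a differential operator {\it admissible} at $\xi=0$ if it maps solutions of type $\nu$ into $\xi^{\nu}{\cal O}$ and solutions of type $1-\nu$ into $\xi^{-\nu}{\cal O}$, where ${\cal O}$ denotes holomorphic functions. For $S=\sum f_a(x)h_a(\pa)$ of order $d$, define its symbol as $\sum_{\deg h_a=d}f_ah_a\in{\cal C}_d$. We claim that the symbol of an admissible $S$ is holomorphic at $\xi=0$.

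The algebra ${\cal C}$ has a homogeneous basis of the form $b_j(p_\xi^2,p')$, $p_\xi\, b_j(p_\xi^2,p')$. These are the symbols of the admissible operators
\[
 b_j(\pa_\xi^2-\ka\xi^{-2},\pa_{x'})\ ,\qquad (\pa_\xi-\nu\xi^{-1})\,b_j(\pa_\xi^2-\ka\xi^{-2},\pa_{x'})\ .
\]
Apply them to a basis of eigenvectors of $T$ and divide the columns by $\xi^{\pm\nu}$. We get a holomorphic matrix. Since the two multiplicities are equal, its determinant is a non-zero constant times $W$. So $W$ is holomorphic at generic points of all diagonals, hence entire on $\CC^N$. It has constant multipliers under the periods, and a non-zero section of a flat line bundle on $\cE^N$ has no zeros. Thus our matrix is invertible over ${\cal O}$. On solutions, an admissible $S$ is therefore a combination of the above operators with holomorphic coefficients, and the claim follows.

(i) Since $W\neq0$, the isomorphism is given by a unique $S=\sum f_ah_a(\pa)$. This operator is single-valued on $\CC^N$ minus the diagonals and is symmetric modulo (\ref{sp}). Shifts by periods multiply it by values of $\chi$. It preserves types, so it is admissible. Its symbol is therefore entire and bounded, hence constant, and this forces $\chi=1$. A constant symmetric symbol has degree $0$. So $S$ is a number and $\la'=\la$.

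(ii) Choose a basis $\Psi_b(x,\tau)$, holomorphic in $\tau$, with constant monodromy matrices, and define $S$ by $S\Psi_b=\pa_\tau\Psi_b$. Again $S$ is single-valued, symmetric and admissible at $x_1=x_2$. It is unchanged under $x_i\to x_i+1$ and becomes $S-\pa_i$ under $x_i\to x_i+\tau$. Hence its order $d$ is positive and its symbol is entire. If $d\geq2$, the symbol is periodic, so it is a constant invariant of positive degree, which is impossible. If $d=1$, the derivatives of the symbol are periodic, so the symbol is affine in $x$. Periodicity under $x_i\to x_i+1$ makes it constant, contradicting the second shift rule. \eop

We now describe $\cB$, following \cite{Ch,Obl}. Choose a basis $\om,\om'$ of $\Lambda$ and place the particles at equal distances on a closed geodesic of direction $\om'$. Let $T_i$ be the half twist of the neighbours $i,i+1$, with indices modulo $N$. Let $X_i$ carry particle $i$ once along $\om$, and let $\pi$ move every particle to the next place. These elements generate $\cB$. With suitable orientations, the $X_i$ commute, the $T_i$ satisfy the braid relations, and
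\begin{equation}
\label{rel}
\begin{gathered}
 T_iX_iT_i=X_{i+1}\ ,\qquad T_iX_j=X_jT_i\quad (j\neq i,i+1)\ ,\\
 \pi X_i\pi^{-1}=X_{i+1}\ ,\qquad \pi T_i\pi^{-1}=T_{i+1}\ .
\end{gathered}
\end{equation}
Since $\la_1=0$, the translations $X_1\cdots X_N$ and $\pi^N$ act trivially on $V(\la)$.

\Obs{III} If (\ref{sp}) has a non-zero closed-form solution, then $V(\la)$ contains an irreducible $\cB$-module $M$ on which the image $G$ of $\cB$ has a diagonalizable subgroup of finite index. If moreover $t\neq1$ is a root of unity, then $G$ is finite, of order bounded in terms of $N$ and $t$.

\Pf{Proof} The Liouvillian solutions form a subspace invariant under the differential Galois group, and the identity component of that group acts on it as a solvable group \cite{Kol,PS}. Pure braids act through the Galois group and form a normal subgroup of finite index in $\cB$. So $\cB$ acts by a virtually solvable group on the sum of the translates of this subspace. Take an irreducible submodule $M$. The Zariski closure of $G$ is reductive with solvable identity component, so that component is a torus.

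Let $t\neq1$ be a root of unity, and let $A\subset G$ be an abelian normal subgroup of finite index. By Clifford's theorem $M$ is the sum of the joint eigenspaces of $A$, and $G$ permutes them. A half twist cannot move any of them. Indeed, a cycle of length $\geq3$ would give it three eigenvalues, and a cycle of length $2$ two opposite ones, contrary to (\ref{hecke}).

So the normal subgroup $K$ generated by half twists preserves each eigenspace, with determinants in the finite group generated by $s$ and $-1$. Since $A\cap K$ acts on each eigenspace by scalars, its order is bounded in terms of $N,t$. By (\ref{rel}) the group $G/K$ is abelian and generated by $X_1,\pi$ with $X_1^N=\pi^N=1$. Hence $|A|$ is bounded and $G$ is finite. By Jordan's theorem $A$ can be chosen of index bounded in terms of $N$. \eop

Every subgroup of $G$ acts completely reducibly on $M$. If $t=-1$, then (\ref{hecke}) gives $T_i=s$, so $X_{i+1}=tX_i$ and $t^N=1$. Assume now that $t\neq\pm1$, and let $m\leq\infty$ be the order of $t$.

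The $X_i$ are simultaneously diagonalizable on $M$. We call a joint eigenvalue $z=(z_1,\ldots,z_N)$ a {\it weight} and view it as a word written on a circle; $\pi$ rotates it. The calculus of such words with intertwining operators is due to Cherednik \cite{Ch}, see also \cite{Ram,SV}. For $v$ of weight $z$ put $r=z_i/z_{i+1}$. Relations (\ref{hecke}), (\ref{rel}) give
\[
 X_iT_iv=z_{i+1}(T_i-c)v\ ,\qquad X_{i+1}T_iv=z_iT_iv+cz_{i+1}v\ .
\]
Since $X_i$ is diagonalizable and $c\neq0$, we have $r\neq1$. Define $\Phi_i$ on weight vectors by the first formula below; the last one follows from (\ref{hecke}):
\begin{equation}
\label{Phi}
 \Phi_i=T_i-\alpha(r)\ ,\qquad \alpha(r)=\frac{c}{1-r}\ ,\qquad
 \Phi_i^2=w(r)\equiv\frac{(r-t)(r-t^{-1})}{(1-r)^2}\ .
\end{equation}
The operator $\Phi_i$ exchanges the letters $z_i,z_{i+1}$ of the weight. Thus neighbours whose ratio is not $t^{\pm1}$ may be exchanged, and the result is again a weight. If $r=t^{\pm1}$, then $\CC\,\Phi_iv$ is invariant under $T_i,X_i$, and complete reducibility forces $\Phi_iv=0$. In this case $T_iv=sv$ for $r=t^{-1}$ and $T_iv=-s^{-1}v$ for $r=t$.

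\Obs{IV} The ratio of two neighbouring letters lies in the set $R$ consisting of $t^{\pm1}$, $-1$ and, if $m\in\{4,6,10\}$, the roots of unity $r$ of order $\leq5$ with $|1-r|>|1-t|$. No weight contains three consecutive letters $a,a',a$.

\Pf{Proof} If $r\neq t^{\pm1}$, the plane spanned by $v,\Phi_iv$ is irreducible under $T_i,X_i$, whose eigenvalue ratios are $-t$ and $r$. The projective image of this group either normalizes a torus, or is tetrahedral, octahedral or icosahedral. In the first case $T_i$ is not an involution, so it lies in the torus. Then $X_i$ lies outside the torus and $r=-1$. In the other cases $-t$ has order $3,4$ or $5$, so $m=6,4$ or $10$, and $r$ has order $\leq5$. There is then a positive Hermitian form for which $T_i$ is unitary and $v\perp\Phi_iv$. Hence $|\alpha(r)|<1$, that is, $|1-r|>|c|=|1-t|$.

In a pattern $a,a',a$ we must have $a'/a=t^{\pm1}$, since otherwise an exchange makes equal letters neighbours. Then $T_i,T_{i+1}$ act on $v$ by the distinct scalars $s,-s^{-1}$ in some order, which violates the braid relation. \eop

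The orders $4,6,10$ are familiar from Jones' study of finite images of the ordinary braid group \cite{Jones}. On the torus they also restrict the number of particles.

\Obs{V} One of the following holds.

(i) The letters fill one coset $\{t^ja\}$ with equal multiplicities. In particular $t^N=1$.

(ii) The letters are distinct, all their $N!$ orderings are weights, and $(N,m)$ is one of $(3,6)$, $(4,6)$, $(3,4)$, $(3,10)$, $(5,6)$. In the last three cases the letters form a string $a,ta,\ldots,t^{N-1}a$ or a regular $N$-gon centred at $0$.

\Pf{Proof} The properties of $M$ used above and the present assertion are preserved by field automorphisms of $\CC$. So for $m=4,6,10$ we may assume $t=e^{2\pi i\gamma}$ with $\gamma=\frac14,\frac16,\frac3{10}$, respectively.

First, every arc between two occurrences of a letter $a$ contains both $ta$ and $t^{-1}a$. Otherwise take a shortest offending arc among all weights. Its interior contains no $a$ and misses one of $t^{\pm1}a$. The other one, $a'$, occurs there at most once, since two occurrences would bound a shorter offending arc. Moving the two ends inwards we get $a,a$ or $a,a',a$, which is impossible. Consequently, if $a$ occurs $k\geq2$ times, then $ta$ occurs at least $k$ times. Then $m<\infty$ and each $t^ja$ occurs exactly $k$ times.

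Suppose that a whole coset $\{t^ja\}$ occurs, together with other letters. Letters of different cosets can be exchanged. So we can gather the other letters in one block and pass the letters of the coset through it one by one. An end letter $a'$ of the block thus becomes a neighbour of every $t^ja$. Hence $R\setminus\{t^{\pm1}\}$ contains all $m\geq3$ numbers $t^ja/a'$. This requires $m\in\{4,6,10\}$. But one of these numbers has argument at most $\pi/m$ in absolute value, so it is closer to $1$ than $t$ is, a contradiction. Therefore, if a whole coset occurs, we are in case (i).

Otherwise the letters are distinct, and joining those with ratio $t^{\pm1}$ gives a union of paths. An end letter of a path can be exchanged with all letters but at most one, so it can be put at any place on the circle. Removing it and using induction, we see that all orderings are weights. In particular the ratio of any two letters lies in $R$.

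Three elements of $\{t^{\pm1},-1\}$ have product $1$ only if $m=4$, or if $m=3$ and they are equal. The latter gives a whole coset. So $m\in\{4,6,10\}$. The letters then lie on a circle centred at $0$ and cut it into $N$ arcs, each at least $\gamma$ of a full turn. They are not all equal to $\gamma$, as no whole coset occurs. This gives $N=3$ for $m=4,10$ and $N\leq5$ for $m=6$.

For $m=4,10$ the three arcs belong to $\{\gamma,\frac13,\frac25,\frac12\}$ and have sum $1$, so they are $(\frac13,\frac13,\frac13)$ or $(\gamma,\gamma,1-2\gamma)$. For $(N,m)=(5,6)$ the arcs belong to $\{\frac16,\frac15,\frac14,\frac13\}$. Either all are $\frac15$, or four are $\frac16$, or three are $\frac16$ and two are $\frac14$. In the last case two adjacent arcs add up to $\frac5{12}$, giving a ratio outside $R$. \eop

\Pf{Proof of Theorem 1(b)} In case (ii) we have $M=V(\la)$, and the weight spaces are lines. We first exclude $(N,m)=(3,4),(3,10),(5,6)$.

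Suppose that for some basis $\om,\om'$ the letters form a string. Let $d(z)$ be the sum of those $j\in\{1,\ldots,N-1\}$ for which $t^ja$ precedes $t^{j-1}a$ in $(z_1,\ldots,z_N)$. Allowed exchanges at the places $i,i+1$ with $i<N$ preserve $d$. Moving the last letter to the front lowers $d$ by $1$ modulo $N$. So the operator $e^{2\pi id(z)/N}$ commutes with $T_1,\ldots,T_{N-1}$ and all $X_i$, and conjugates $\pi$ to $e^{-2\pi i/N}\pi$. This contradicts Observation II(i).

Hence the letters form a regular polygon for every basis, and $X_1^{\pm1}$ has trace zero for every basis. Fix one basis and put
\begin{equation}
\label{Y}
 Y\ =\ T_1\cdots T_{N-1}\,\pi^{-1}\ .
\end{equation}
This braid carries particle $1$ once along $\pm\om'$, passing all the others on the same side, and it commutes with $T_2,\ldots,T_{N-1}$. Each $X_1^kY$ carries particle $1$ along a simple closed curve in a primitive class of $\Lambda$. It is therefore conjugate to the element $X_1^{\pm1}$ of another basis, and ${\rm tr}\,X_1^kY=0$ for all $k\in\ZZ$. Thus ${\rm tr}\,P_aYP_a=0$, where $P_a$ is the spectral projector on $X_1=a$.

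Now $\pi^{-1}$ moves the first letter $a$ to the last place. It returns to the first place only if the term $\Phi_i$ is taken from every factor $T_i$ in (\ref{Y}). All $\Phi_i$ are invertible, because $t^N\neq1$. So $P_aYP_a$ is diagonal in the weight basis, with non-zero entries on the image of $P_a$. It commutes with $T_2,\ldots,T_{N-1}$, whose non-zero off-diagonal entries connect all these weights. Hence it is a non-zero scalar there and has non-zero trace, a contradiction.

We have shown that either $N\nu\in\ZZ$, or $N\in\{3,4\}$ and $m=6$. Next, $0<\nu<1$ is impossible. Indeed, $G$ would be finite by Observation III. For $0\neq\Psi\in M$, Observation I shows that $\prod_{g\in G}g\Psi$ would be a non-zero holomorphic function on $\cE^N$ vanishing on the diagonals. After replacing $\nu$ by $1-\nu$ if necessary, we are left with $\nu=-n/N$ or $\nu=\frac12-\frac b3$, that is, with (\ref{k1}) or (\ref{k2}). In the second case $M=V(\la)$ and $G$ is finite, so all solutions are algebraic.

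It remains to prove finiteness. Fix such $N,\ka$, and let $\Sigma$ be the set of $(g_2,g_3,\la)$ with a non-zero closed-form solution. By Observations I and III such a solution is a root of a monic square-free polynomial of bounded degree. The coefficients are functions on $\cE^N$ with poles of bounded order on the diagonals, and all the roots are non-zero solutions of (\ref{sp}). The existence of such a polynomial amounts to polynomial equations and inequations in finitely many unknowns. By Chevalley's theorem $\Sigma$ is constructible.

If $\Sigma$ were infinite modulo rescaling, it would contain a non-constant holomorphic arc $(\tau,\la)$. Along this arc the monodromy is irreducible of bounded order. Its traces take finitely many values, so they are constant, and so is its isomorphism class. This contradicts Observation II(i) if $\tau$ is constant, and II(ii) otherwise. \eop

We turn to the existence statement (c). Let $N=3$, $\la_3=0$, and $(x_1,x_2,x_3)=(x+y,\,-2y,\,-x+y)$. The involution $\iota:y\to-y$ changes the sign of $L_3$, so it acts on $V(\la)$ at a base point on the line $y=0$. For the $h_a(\pa)$ one can take $1,\pa_x,\pa_x^2,\pa_x^3,\pa_y,\pa_x\pa_y$. Hence the odd solutions form a plane $V^-$ and are determined by $\phi=\pa_y\Psi|_{y=0}$. On the line, the equations $\pa_y(L_2-\la_2)\Psi=0$ and $L_3\Psi=0$ read
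\begin{gather*}
 -\tfrac14\phi''-\tfrac1{12}\Psi_{yyy}+\ka\big(\wp(2x)+2\wp(x)\big)\phi=\la_2\phi\ ,\\
 \tfrac1{12}\phi''-\tfrac1{108}\Psi_{yyy}+\tfrac{\ka}{3}\big(\wp(x)-\wp(2x)\big)\phi=0\ .
\end{gather*}
Eliminating $\Psi_{yyy}$ and using the duplication formula, we identify $V^-$ with the solutions of the Heun equation
\begin{equation}
\label{heun}
 -\phi''\ +\ \ka\sum_{i=1}^3\wp(x+\om_i)\,\phi\ =\ \la_2\,\phi\ ,
\end{equation}
where the $\om_i$ are the half-periods. Let $\Gamma$ be its monodromy group on $\cE/\!\pm$. A loop around $0$ acts as $T_1T_2T_1$, with eigenvalues $\pm1$. A loop around $\om'/2$ acts as $T_3$, with eigenvalues $s,-s^{-1}$. A loop enclosing $\om'/2$ and $(\om+\om')/2$ acts as $X^{\pm1}$, where $X=X_1X_3^{-1}$. Also $\iota T_1=T_2\,\iota$ and $\iota X_i=X_{4-i}^{-1}\,\iota$.

\Obs{VI} Let $t$ have order $6$. If the ratio of two independent solutions of (\ref{heun}) is algebraic, then all solutions of (\ref{sp}) are algebraic.

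\Pf{Proof} As in the argument of Beukers and Heckman \cite{BH}, we show that the monodromy is integral and that all its Galois conjugates are unitary.

Let $a^{\pm1}$ be the eigenvalues of $X$ on $V^-$. We claim that on $V(\la)$, for all $\nu$ and $\la_2$,
\begin{equation}
\label{char}
 (\zeta-X_1)(\zeta-X_2)(\zeta-X_3)\ =\ (\zeta-a)(\zeta-1)(\zeta-a^{-1})
\end{equation}
identically in $\zeta$. At $\nu=0$ and generic $\la_2$ the solutions are six exponentials with distinct weights, and $\iota$ fixes two of them. For nearby parameters the six weights are, by (\ref{Phi}), the orderings of one triple. By continuity $\iota$ fixes two weight vectors, so the triple has the form $(a,1,a^{-1})$. Then $V^-$ is made from the other four weight vectors, on which $X=a^{\pm1}$. So (\ref{char}) holds on an open set of parameters, and hence everywhere.

Under our hypothesis $\Gamma$ is finite, since its determinants are $\pm1$. Its projective image is generated by three rotations of order $3$ whose product has order $2$. So it is tetrahedral or icosahedral. For every basis $\om,\om'$, the element $X$ is projectively a product of rotations of orders $2$ and $3$, around $0$ and $\om/2$. Thus $a^2$ has order $2$, $3$ or $5$.

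The three generators have no common axis, so two consecutive ones do not commute. Choose the basis so that $X$ encloses these two. Then $T_3$ and $X$ do not commute on $V^-$. It follows that $a\neq t^{\pm1}$. Otherwise $\Phi_3^2=0$ on $V^-$, and $T_3,X$ would have a common eigenvector, so they would commute, $\Gamma$ being finite.

The weights are now the six orderings of $(a,1,a^{-1})$. Choose $\beta(r)=\beta(r^{-1})=\sqrt{w(r)}\neq0$ for $r=a^{\pm1},a^{\pm2}$. The operators $\Phi_1/\beta$ and $\Phi_2/\beta$ are involutions. They satisfy the braid relation, as one sees from the component of $T_1T_2T_1=T_2T_1T_2$ which reverses the word. Hence there is a weight basis with
\begin{equation}
\label{basis}
 T_iv_z=\alpha(r)v_z+\beta(r)v_{z'}\quad(i=1,2)\ ,\qquad \pi^{-1}v_z=\eta_{z_1}v_{(z_2,z_3,z_1)}\ ,
\end{equation}
where $r=z_i/z_{i+1}$ and $z'$ is $z$ with these two letters exchanged. The number $\eta$ depends only on $z_1$ because $\pi^{-1}\Phi_2=\Phi_1\pi^{-1}$. From $\pi^3=1$ we get $\eta_a\eta_1\eta_{1/a}=1$. The involution $\iota$ permutes the $v_z$ up to a common sign, and the sign is $+$ since ${\rm tr}\,\iota=2$. So $V^-$ has the basis
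\[
 f_+=v_{(a,1/a,1)}-v_{(1,a,1/a)}\ ,\qquad f_-=v_{(1/a,a,1)}-v_{(1,1/a,a)}\ ,\qquad Xf_\pm=a^{\pm1}f_\pm\ .
\]
Since $T_3=\pi T_2\pi^{-1}$ preserves $V^-$, (\ref{basis}) gives $\eta_a/\eta_1=\eta_1/\eta_{1/a}\equiv\eta$. On $V^-$ the diagonal entries of $T_3$ are $\alpha(a^{\mp1})$, and the off-diagonal ones are $-\beta(a)\eta^{\pm1}$. Both off-diagonal entries of $T_1T_2T_1$ equal
\[
 \beta(a^2)\big[\alpha(a^2)\alpha(a^{-1})+\alpha(a)\alpha(a^{-2})-w(a)\big]\ =\ -\beta(a^2)\ .
\]

Take a positive $\Gamma$-invariant form on $V^-$; then $f_+\perp f_-$. The off-diagonal entries of a unitary $2\times2$ matrix have equal moduli. Applied to $T_1T_2T_1$ this gives $\|f_+\|=\|f_-\|$, and applied to $T_3$ it gives $|\eta|=1$. So all three $\eta_{z_1}$ have modulus $1$. We have $c=\pm i$, and $w(r)=1-|\alpha(r)|^2=1-|1-r|^{-2}$ for $|r|=1$. Thus $w(a)>0$ by unitarity of $T_3$, and $w(a^2)>0$ because $a^2$ has order $2$, $3$ or $5$. So the $\beta$'s are real, and the matrices of $T_i,X_i,\pi$ in the basis (\ref{basis}) are unitary. The same argument applies to the conjugate of $V(\la)$ by any automorphism of $\CC$.

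Finally, put $Y_1=Y$ and $Y_{i+1}=T_i^{-1}Y_iT_i^{-1}$, with $Y$ from (\ref{Y}). By Bernstein's presentation of the affine Hecke algebra \cite{Lus}, the $Y_i$ commute, and the ring generated by the $T_i$ and $\pi^{\pm1}$ over $\ZZ[s]$ is spanned by the $T_\sigma Y_1^{k_1}Y_2^{k_2}Y_3^{k_3}$ with $\sigma\in S_3$, $k_i\in\ZZ$. Each $Y_i$ carries one particle along $\pm\om'$, so it is conjugate to $X_1^{\pm1}$ for another basis. By (\ref{char}) all $X_i$ and $Y_i$ have finite order. Relations (\ref{hecke}), (\ref{rel}) allow us to move the $X_i$ to the left with coefficients in $\ZZ[s]$. Therefore the monodromy group spans a finitely generated $\ZZ$-module.

Its traces are then algebraic integers in one number field, with all conjugates bounded by $6$. There are finitely many such numbers. The closure of the group is a compact Lie group with finitely many traces, so it is finite. \eop

\Pf{Proof of Theorem 1(c)} We construct equations (\ref{heun}) with algebraic solutions by Klein's classical method; for the Lam\'e equation cf.\ \cite{CWW}. Tile the unit sphere by twelve regular pentagons with angles $2\pi/3$, and let $I$ be the rotation group of the tiling. Put $\theta=b/3$. It suffices to find a sphere with a spherical metric, with holonomy in $I$, having four cone points $P,A,B,C$ of angles $\pi,2\pi\theta,2\pi\theta,2\pi\theta$.

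Indeed, let $\cE$ be its double cover branched at these points, with origin over $P$. The developing map $F$ is algebraic. It is locally univalent except at the half-periods, where it behaves like $(x-\om_i)^{2\theta}$. The Schwarzian $-\frac12\{F,x\}$ is thus an even elliptic function with principal parts $(\theta^2-\frac14)(x-\om_i)^{-2}$. So $F$ is a ratio of two solutions of (\ref{heun}) with the coupling (\ref{k2}), and Observation VI applies.

Glue pentagons edge to edge, and fold one edge onto itself at its midpoint $P$. We draw the folded edge as a half-edge ending at $P$. The holonomy lies in $I$, because $I$ is transitive on oriented edges. The angle at $P$ is $\pi$, and at a vertex of valence $k$ it is $2\pi k/3$. Each of the following two plane graphs has three pentagonal faces.

1. Join $U$ to $V$ by three paths $UBCV$, $UAV$, $UQV$, and attach a half-edge $QP$ inside the face $UAVQ$. The angles at $A,B,C$ are $2\pi\cdot(\frac23,\frac23,\frac23)$.

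2. Take a quadrilateral $AUVU'$ with the diagonal $AV$. Attach an edge $UB$ inside $AUV$, an edge $U'C$ inside $AU'V$, and a half-edge $AP$ outside. The angles at $A,B,C$ are $2\pi\cdot(\frac43,\frac13,\frac13)$.

Both surfaces contain disjoint geodesic arcs $BC$ and $AP$ of length less than $\pi$. In the first they are an edge and a segment inside one pentagon. In the second they are the union of two altitudes of adjacent pentagons, and the half-edge.

Slit the surface along $BC$, slit a round sphere along an arc of the same length, and glue crosswise. This adds $2\pi$ at $B$ and at $C$. Alternatively, slit the surface along $AP$, slit the quotient of a round sphere by a half-turn along a meridian arc starting at a pole, and glue crosswise with this pole at $P$. This adds $2\pi$ at $A$. The point $P$ becomes smooth, and the other pole takes its role. The holonomy stays in $I$, which contains the half-turns about midpoints of edges. Both operations can be repeated, using a bank of the first slit and the rest of the meridian. From the first surface we obtain all $\theta=\frac23+k$, and from the second all $\theta=\frac43+k$, $k\geq0$.

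For the example (\ref{ex}) put $z=\wp(x)$, so that $\wp'^2=4q(z)$, where
\begin{gather*}
 q=z^3-15z+30\ ,\qquad f=z^3+15z^2-120z-20\ ,\\
 h=z^3-50z^2+60z-1720\ ,\qquad 15g=3h'qf+2q'hf-5f'hq\ .
\end{gather*}
Then $\deg g=7$ and $f^5-h^3q^2=g^2$. Let $F$ be the composition of $h^3q^2/f^5$ with the icosahedral Schwarz map, whose exponent differences at $0,1,\infty$ are $\frac13,\frac12,\frac15$. By this identity $F$ has the required local behaviour with $\theta=\frac23$. Expansion at $x=0$ gives $\{F,x\}|_{x=0}=\frac12$, whence $\la_2=\frac14$. \eop

The higher integrals cannot simply be dropped from Theorem 1. Take $N=3$, $g_2=0$ and $\varpi=e^{2\pi i/3}$, and write $x_1-x_2=u+v$, $x_2-x_3=\varpi u+\varpi^2v$. A comparison of poles gives
\[
 \cH\ =\ -\pa_u\pa_v+\ka\,\frac{\wp''(u)\,\wp''(v)}{(\wp'(u)+\wp'(v))^2}\ ,
\]
so $(\wp'(u)+\wp'(v))^\nu$ is a zero mode for every $\nu$. For generic $\nu$ it is singular away from the diagonals. For algebraic translation-invariant solutions of $\cH\Psi=E\Psi$ with no such singularities, the restriction on $\ka$ in Theorem 1(b) does hold. Indeed, on a fixed finite cover these solutions have leading exponents $\nu$ or $1-\nu$, so they form a finite-dimensional space. The $L_r$ preserve this space and have a common eigenvector in it.

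We now pass to the $G_2$ elliptic model. For $N=3$ and $y_i=x_i-\frac13\sum x_j$ its Hamiltonian is
\begin{equation}
\label{G2}
 \cH_{G_2}\ =\ \cH+\ka_2\sum_{i=1}^3\wp(y_i)\ ,\qquad \ka=\nu(\nu-1)\ ,\quad \ka_2=\frac{\mu(\mu-1)}3\ .
\end{equation}
In \cite{ST} it is shown to be quasi-exactly-solvable when $\mu+3\nu=-k$, $k=0,1,2,\ldots$; the parameters $\nu,\la$ of that paper are our $\nu+\mu/3$ and $\mu/3$. To find more couplings, introduce $u_1=(y_3-y_2)/3$ and its cyclic permutations. On the plane $\sum u_i=0$, with Laplacian $\Delta_u$,
\begin{equation}
\label{G2u}
 \cH_{G_2}\ =\ -\frac16\,\Delta_u+\ka_2\sum_{i<j}\wp(u_i-u_j)+\ka\sum_i\wp(3u_i)\ .
\end{equation}
Realize $\cE$ as a Hesse cubic $w_1^3+w_2^3+w_3^3={\rm const}\cdot w_1w_2w_3$, with the origin at a flex. The points $u_1,u_2,u_3$ are cut out by a line $\sum z_iw_i=0$. So (\ref{G2u}) becomes an operator with rational coefficients on functions of $z\in\CC^3$ which are homogeneous of degree $0$. Two of the $u_i$ coincide on the dual sextic $D(z)=0$. One of them is a flex, $3u_i=0$, on the nine planes $z_i=\varpi^kz_j$.

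These planes are the mirrors $\ell_r=0$ of the nine reflections $r$ of the group ${\cal G}=G(3,3,3)$ of order $54$. The reflections are conjugate to each other. The group acts on $\cE$ by $u\to\pm u+u_0$ with $3u_0=0$, so it commutes with (\ref{G2u}). It also fixes $D$, which is semi-invariant and not divisible by any $\ell_r$.

For an irreducible representation $\rho$ of ${\cal G}$ consider the Knizhnik-Zamolodchikov system
\begin{equation}
\label{KZ}
 dF\ =\ \nu\sum_r\frac{d\ell_r}{\ell_r}\ \rho(r)F\ ,
\end{equation}
which is compatible and ${\cal G}$-equivariant \cite{BMR}. By Schur's lemma its solutions are homogeneous of degree $9\varepsilon\nu$, where $\varepsilon={\rm tr}\,\rho(r)/\dim\rho$. Let ${\cal P}_n(\rho)$ be the space of ${\cal G}$-equivariant polynomial maps $P:\CC^3\to\rho^*$, homogeneous of degree $n$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $3\mu+9\varepsilon\nu+n=0$. For every curve there is a linear operator $h$ on ${\cal P}_n(\rho)$ such that
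\begin{equation}
\label{h}
 \cH_{G_2}\big(D^{\mu/2}\langle P,F\rangle\big)\ =\ D^{\mu/2}\langle hP,F\rangle
\end{equation}
for every local solution $F$ of (\ref{KZ}). Thus every eigenvector of $h$ gives eigenfunctions of $\cH_{G_2}$. In particular, the model is quasi-exactly-solvable on three families of lines:}
\[
\begin{array}{c|l|l}
 \dim\rho\ &\ \mbox{couplings} &\ \dim{\cal P}_n(\rho)\\ \hline
 1 &\ \mu+3\nu=-k\ ,\quad k\geq0 &\ \lfloor (k+2)^2/4\rfloor\\
 2 &\ \mu=-k\ ,\ \nu\ \mbox{arbitrary}\ ,\quad k\geq1\ &\ k(k+1)/2\\
 3 &\ \mu+\nu=-n/3\ ,\quad n\geq1\ ,\ 3\nmid n\ &\ (n+1)(n+2)/12+(\lfloor n/2\rfloor+1)/2
\end{array}
\]

\Pf{Proof} The condition on $n$ says that $D^{\mu/2}\langle P,F\rangle$ has degree $0$. Eliminating the derivatives of $F$ by (\ref{KZ}), we obtain (\ref{h}) with a unique rational map $hP$. It is equivariant and homogeneous of degree $n$, and its poles lie on $D=0$ and on the mirrors. We must show that it has no poles. For fixed $P$, with $\mu=-n/3-3\varepsilon\nu$, it depends polynomially on $\nu$, so we may assume $2\nu\notin\ZZ$.

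Near a generic point of $D=0$, holomorphic functions of $z$ are the holomorphic functions of $u$ which are even in the normal coordinate $y_i$, and $D$ is $y_i^2$ times an even unit. A fundamental matrix of (\ref{KZ}) is holomorphic and invertible there. So $P$ is holomorphic exactly when all the functions $D^{\mu/2}\langle P,F\rangle$ have type $\mu$ in $y_i$. The Hamiltonian (\ref{G2}) preserves this type.

Near a generic point of a mirror, $r$ acts as the reflection in the corresponding diagonal. Since $2\nu\notin\ZZ$, the system (\ref{KZ}) has a fundamental matrix $U(z)\,\ell_r^{\nu\rho(r)}$, with $U$ holomorphic, invertible and $r$-equivariant. If $\rho(r)v=\pm v$, then $\langle P,Uv\rangle$ has parity $\pm$ in $\ell_r$. So an equivariant $P$ is holomorphic exactly when $D^{\mu/2}\ell_r^{\pm\nu}\langle P,Uv\rangle$ has type $\nu$ for the upper sign and type $1-\nu$ for the lower sign, for all such $v$. The Hamiltonian preserves both types. Hence $hP$ is a polynomial.

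For the table take, in turn, the trivial representation ($\varepsilon=1$, $n=3k$), a two-dimensional representation factoring through a quotient $S_3$ ($\varepsilon=0$, $n=3k$), and the representation with $\rho^*=\CC^3$ or its dual ($\varepsilon=\frac13$, $n\equiv1$ or $2$ modulo $3$). The group consists of $3$ scalars, $24$ elements with eigenvalues $1,\varpi,\varpi^2$, and $27$ scalar multiples of reflections. On forms of degree $n$ the identity has trace $(n+1)(n+2)/2$, and a reflection has trace $\lfloor n/2\rfloor+1$. Each of the $24$ elements has trace $1$ if $3\,|\,n$ and $0$ otherwise. Averaging against the character of $\rho^*$ gives the dimensions. \eop

The first line of the table is the family of \cite{ST}. For the second line put $A=z_1^3-z_2^3$, $B=z_2^3-z_3^3$, $C=z_3^3-z_1^3$, and let $\rho$ factor through the permutations of the coordinates. Then (\ref{KZ}) involves only $A,B,C$, with $A+B+C=0$, and is a hypergeometric system. For $k=1$ the map $P$ is linear in $A,B,C$. As a function of $-A/C$, the quantity $\langle P,F\rangle/C$ has exponents $\nu,1-\nu$ at $0$ and $1$, and $\nu-1,-\nu$ at infinity, so it satisfies Riemann's equation. Therefore, at $\ka_2=2/3$ and arbitrary $\ka=\nu(\nu-1)$,
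\begin{equation}
\label{hyp}
 \Psi\ =\ D^{-1/2}\,(AB)^{\nu}\,C^{1-2\nu}\ {}_2F_1\big(\nu,\,3\nu-1;\,2\nu;\,-A/C\big)
\end{equation}
is an eigenfunction of (\ref{G2}), where ${}_2F_1$ may be replaced by any solution of its differential equation. All three exponent differences equal $1-2\nu$. By Schwarz's list, (\ref{hyp}) is algebraic on every curve for $\nu\equiv\pm\frac14,\pm\frac16,\pm\frac1{10},\pm\frac3{10}$ modulo $1$. These couplings lie outside the family of \cite{ST}, even after the replacements $\nu\to1-\nu$, $\mu\to1-\mu$.

To summarize, the couplings at which the $A_{N-1}$ elliptic model has a closed-form eigenfunction on some curve are exactly (\ref{k1}) for $N\geq5$, and exactly (\ref{k1}) and (\ref{k2}) for $N=3$. For every $N\geq3$, only the couplings (\ref{k1}) work on infinitely many curves. For the $A_1$ model, algebraic solutions occur on special curves when $\nu$ has denominator $4$, $6$ or $10$ \cite{BW,CWW}; with three bodies only the denominator $6$ remains. For the $G_2$ model we have found two new quasi-exactly-solvable families, and we do not claim that the three families exhaust all possibilities.

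One case is left undecided. For $N=4$ and each coupling (\ref{k2}), Theorem 1 allows at most finitely many curves. We know no example, and we have not proved that there is none.

\end{document}
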